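\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{definition}[theorem]{\bf Definition}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill $\square$ \bigskip}

\begin{document}

\title{Daisy cubes and a recurrence for\\ the distance cube polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a daisy cube, $C_G(x)$ its cube polynomial, and $D_{G,u}(x,y)$ its
distance cube polynomial with respect to a vertex $u$. Klav\v zar and Mollard
showed that $D_{G,0^n}(x,y)=C_G(x+y-1)$, and that $D_{G,u}(x,-x)=1$ for all
vertices $u$. Both theorems are derived here from a single recurrence, obtained
by splitting $G$ along one coordinate. The proofs start from the definitions
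and depend on no earlier result.
\end{abstract}

\noindent
{\bf AMS Subj.\ Class.\ (2020)}: 05C31, 05C75, 05A15

\section{Introduction}
\label{sec:intro}

In this paper we give a short proof of the two theorems with which Klav\v zar
and Mollard~\cite{klavzar-2019} began the study of daisy cubes. The theorems
concern the cube polynomial $C_G(x)$ from~\cite{bresar-2003}, which counts the
induced hypercubes of $G$ by dimension, and its refinement $D_{G,u}(x,y)$,
which also records their distance from a vertex $u$. For a daisy cube $G$ they
assert that
\begin{eqnarray}
D_{G,0^n}(x,y) & = & C_G(x+y-1)\,, \label{eq:main}\\
D_{G,u}(x,-x) & = & 1 \quad \mbox{for all } u\in V(G)\,. \label{eq:tree}
\end{eqnarray}

In~\cite{klavzar-2019}, identity~\eqref{eq:main} is first established for
hypercubes by means of Cartesian products, and is then extended by
inclusion-exclusion over the maximal vertices of $G$. The proof
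of~\eqref{eq:tree} uses in addition projections onto intervals, the gatedness
of intervals, and a pairing of the inclusion-exclusion terms.

A shorter route to~\eqref{eq:main} is implicit in later work. One describes
each induced hypercube by its top and base vertices, counts the possible bases
below a given top, and sums with the binomial theorem.
Mollard~\cite{mollard-2024}, refining an argument of E\u{g}ecio\u{g}lu and
Ir\v{s}i\v{c}~\cite{egecioglu-2021}, does this for Fibonacci-run graphs. Zheng,
Xie, and Xu~\cite{zheng-2026} do it to bound $D_{G,u}$ for partial cubes, and
they also prove a converse of~\eqref{eq:main}. Both~\cite{mollard-2024}
and~\cite{zheng-2026} quote~\eqref{eq:main} from~\cite{klavzar-2019}, but their
count yields it in a few lines once the description by top and base vertices is
granted. The case $u=0^n$ of~\eqref{eq:tree} then follows,
see~\cite[Section~5]{mollard-2024}. For an arbitrary $u$ we know of no proof
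besides the original one.

Our proof does not evaluate either polynomial. It rests on the recurrence
$$D_G=D_{G_0}+(x+y)D_{G_1}\,,$$
where $G_0$ and $G_1$ are the two halves of $G$. The variables enter only
through their sum, which gives~\eqref{eq:main}, and the last term vanishes at
$y=-x$, which gives~\eqref{eq:tree}. None of the tools listed above is needed.
For~\eqref{eq:main} alone, the saving over the top vertex count is modest: it
consists of the top and base vertices and the binomial summation. The larger
saving is that~\eqref{eq:tree} no longer requires any machinery of its own.

The recurrence has well-known relatives. For Fibonacci cubes rooted at $0^n$ it
is the recurrence of Sayg{\i} and E\u{g}ecio\u{g}lu~\cite{saygi-2017} for their
$q$-cube polynomial, and for $y=1$ it is an instance of the expansion formula
of Bre\v{s}ar, Klav\v{z}ar, and \v{S}krekovski~\cite{bresar-2003}. The
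splitting of a daisy cube into two daisy cubes underlies Taranenko's
characterization of these graphs~\cite{taranenko-2020}. What we add is that the
recurrence holds for all daisy cubes and for any root ending in $0$, and that
it implies both theorems at once.

The notation is fixed below, and Section~\ref{sec:basic} describes the
splitting. The recurrence and~\eqref{eq:main} are proved in
Section~\ref{sec:recurrence}, and~\eqref{eq:tree} is proved in
Section~\ref{sec:tree-like}.

Write $B^n$, $n\ge 0$, for the set of words of length $n$ over $B=\{0,1\}$. The
{\em Hamming distance} $d(u,v)$ is the number of coordinates in which $u$ and
$v$ differ, and $d(u,H)=\min_{v\in H}d(u,v)$ for a nonempty $H\subseteq B^n$.
The {\em hypercube} $Q_n$ is the graph on $B^n$ whose edges join words at
Hamming distance $1$; thus $Q_0=K_1$. We identify induced subgraphs of $Q_n$
with their vertex sets. A {\em cube} of a graph is an induced subgraph $H$
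isomorphic to some $Q_k$, and we put $\dim H=k$. For $K\subseteq B^{n-1}$ and
$i\in B$ let $Ki=\{vi:\ v\in K\}$.

\section{Halves of daisy cubes}
\label{sec:basic}

Order $B^n$ coordinatewise. The {\em daisy cube} $Q_n(X)$ generated by
$X\subseteq B^n$ consists of the words $v$ such that $v\le z$ for some
$z\in X$. Equivalently, $G\subseteq B^n$ is a daisy cube if it is closed under
changing a $1$ into a $0$. We allow $G$ to be empty.

Between $u,v\in G$ one can walk inside $G$ in $d(u,v)$ steps, by making all the
changes from $1$ to $0$ before those from $0$ to $1$. So the distance in $G$ is
the Hamming distance, as was observed in~\cite{klavzar-2019}.

For $n\ge 1$, the {\em halves} of a daisy cube $G\subseteq B^n$ are
$$G_0=\{v\in B^{n-1}:\ v0\in G\}\quad\mbox{and}\quad
  G_1=\{v\in B^{n-1}:\ v1\in G\}\,.$$
Closure in the first $n-1$ coordinates says that $G_0$ and $G_1$ are daisy
cubes. Closure in the last coordinate says that $G_1\subseteq G_0$.

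The next fact is standard. We prove it to keep the paper self-contained.

\begin{lemma}
\label{lem:cubes}
For $n\ge 1$, the cubes of $Q_n$ are the sets $K0$, $K1$, and $K0\cup K1$,
where $K$ is a cube of $Q_{n-1}$.
\end{lemma}

\proof
These sets are clearly cubes. Conversely, let $H\cong Q_k$ be a cube of $Q_n$,
and call an edge {\em vertical} if it changes the last coordinate. If $H$ has
no vertical edge, then it is of the form $K0$ or $K1$. Otherwise, view $H$ as
two copies of $Q_{k-1}$ whose corresponding vertices are joined by a matching
that contains a vertical edge. Opposite edges of a $4$-cycle of $Q_n$ change
the same coordinate and $Q_{k-1}$ is connected, so the whole matching is
vertical. No other edge of $H$ is vertical, since a vertex lies on only one
vertical edge. Hence the two copies are $K0$ and $K1$ for some cube $K$.
\qed

\section{A recurrence for the distance cube polynomial}
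\label{sec:recurrence}

\begin{definition}
For a daisy cube $G\subseteq B^n$ and a word $u\in B^n$, the {\em cube
polynomial} and the {\em distance cube polynomial} are
$$C_G(x)=\sum_H x^{\dim H}\quad\mbox{and}\quad
  D_{G,u}(x,y)=\sum_H x^{\dim H}y^{d(u,H)}\,,$$
where $H$ runs over the cubes of $G$.
\end{definition}

Thus $C_G(x)=D_{G,u}(x,1)$. For $u\in G$ the definition agrees with the usual
one, because the distance in $G$ is the Hamming distance. As
in~\cite{klavzar-2019}, it is convenient to admit roots $u$ outside $G$ as
well.

\begin{lemma}
\label{lem:recurrence}
If $G\subseteq B^n$, $n\ge 1$, is a daisy cube and $v\in B^{n-1}$, then
$$D_{G,v0}(x,y)=D_{G_0,v}(x,y)+(x+y)\,D_{G_1,v}(x,y)\,.$$
\end{lemma}

\proof
Let $K$ be a cube of $Q_{n-1}$ with $\dim K=k$ and $d(v,K)=\ell$. It gives
three cubes of $Q_n$:
$$\begin{array}{c|l|c}
H & H\subseteq G \mbox{ exactly when} & x^{\dim H}y^{d(v0,H)}\\ \hline
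K0        & K\subseteq G_0             & x^ky^\ell\\
K1        & K\subseteq G_1             & y\cdot x^ky^\ell\\
K0\cup K1 & K\subseteq G_0\cap G_1=G_1 & x\cdot x^ky^\ell
\end{array}$$
By Lemma~\ref{lem:cubes} each cube of $Q_n$ arises exactly once in this way.
Now sum over $K$.
\qed

The main theorem of~\cite{klavzar-2019} follows directly.

\begin{theorem}
\label{thm:main}
Every daisy cube $G\subseteq B^n$ satisfies $D_{G,0^n}(x,y)=C_G(x+y-1)$.
\end{theorem}

\proof
For $n=0$ the polynomial $D_{G,0^n}$ is $0$ or $1$. So by
Lemma~\ref{lem:recurrence} and induction on $n$, it is always a polynomial in
$x+y$. Therefore
$$D_{G,0^n}(x,y)=D_{G,0^n}(x+y-1,1)=C_G(x+y-1)\,.$$
\qed

We also recover the consequences drawn in~\cite{klavzar-2019}. Let
$W_{G,u}(y)=D_{G,u}(0,y)$, which counts the vertices of $G$ by their distance
from $u$. Since $D_{G,0^n}$ depends only on the sum of its arguments, we get
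the following.

\begin{corollary}
Every daisy cube $G\subseteq B^n$ satisfies
$$D_{G,0^n}(x,y)=D_{G,0^n}(y,x)=W_{G,0^n}(x+y)\quad\mbox{and}\quad
  C_G(x)=W_{G,0^n}(x+1)\,.$$
\end{corollary}

\section{The tree-like equality}
\label{sec:tree-like}

For other roots, $D_{G,u}$ need not be a polynomial in $x+y$. Take for example
$G=B^3\setminus\{111\}$ and $u=110$. Here $G_0=B^2$ and $G_1=\{00,01,10\}$, and
Lemma~\ref{lem:recurrence} gives
$$D_{G,110}(x,y)=(1+x+y)^2+(x+y)(2y+y^2+2xy)\,.$$
The last factor is not symmetric in $x$ and $y$, but it plays no role when
$y=-x$. The same happens in general, and this proves the second theorem
of~\cite{klavzar-2019}.

\begin{theorem}
\label{thm:tree}
Let $u$ be any vertex of a daisy cube $G\subseteq B^n$. Then $D_{G,u}(x,-x)=1$.
\end{theorem}

\proof
We use induction on $n$. For $n=0$ we have $D_{G,u}=1$, so let $n\ge 1$. If
$u=1^n$, then $G=B^n$, and by complementing all coordinates we may replace $u$
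with $0^n$. Hence we may assume that $u$ contains a $0$. Permuting the
coordinates preserves distances and maps daisy cubes to daisy cubes, so we may
further assume that $u=v0$. Then $v\in G_0$, and Lemma~\ref{lem:recurrence}
together with the induction hypothesis gives
$$D_{G,u}(x,-x)=D_{G_0,v}(x,-x)=1\,.$$
\qed

Setting $x=-1$ we obtain $C_G(-1)=1$ for every nonempty daisy cube. This
special case is known to hold for all nonempty lopsided sets,
see~\cite{bandelt-2006}.

Finally, the same induction, carried out without substituting $y=-x$, gives a
little more than Theorem~\ref{thm:tree}. Each step adds a term
$(x+y)D_{G_1,v}(x,y)$, so for every $u\in G$ we have
$D_{G,u}(x,y)=1+(x+y)R(x,y)$, where the polynomial $R$ has nonnegative integer
coefficients.

\end{document}
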